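\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kvec}{{\boldsymbol{k}}}
\newcommand{\dvec}{{\boldsymbol{d}}}
\newcommand{\mvec}{{\boldsymbol{m}}}
\newcommand{\zvec}{{\boldsymbol{z}}}
\newcommand{\evec}{{\boldsymbol{e}}}
\newcommand{\zero}{{\boldsymbol{0}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the asymptotic formula\\
for sparse multigraphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greenhill and McKay (2013) determined the asymptotic number of multigraphs
with a given degree sequence and with given sets of permitted multiplicities
for loops and for other edges. Their formula holds when the maximum degree
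$K$ and the degree sum $M$ satisfy $K^3=o(M)$, and has relative error
$O(K^3/M)$. We give a short proof with the same range and error term.
The number of multigraphs is written as a Gaussian integral of a polynomial
in one variable, and this polynomial is estimated from a single recurrence.
The proof uses no switchings and no earlier enumeration result. In
particular, it also proves the formula of McKay and Wormald (1991) for
simple graphs.
\end{abstract}

\section{Introduction}\label{s:intro}

Counting multigraphs with given degrees is the same problem as counting
symmetric nonnegative integer matrices with given row sums. In the sparse
range it was solved by Greenhill and McKay~\cite{GM13}, who allowed very
general restrictions on the multiplicities. Our aim is to derive their
formula briefly and from first principles.

Let $\kvec=\kvec(n)=(k_1,\ldots,k_n)$ be a vector of nonnegative integers
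with even sum~$M$, and put $K=\max_v k_v$. Given sets $J$ and $J^*$ of
nonnegative integers, let $G(\kvec,J,J^*)$ count the multigraphs on
$\{1,\ldots,n\}$ in which vertex $v$ has degree $k_v$, the number of edges
between any two distinct vertices lies in $J$, and the number of loops at
any vertex lies in~$J^*$. Each loop adds $2$ to the degree.

Write $[a]_r=a(a-1)\cdots(a-r+1)$ and $M_r=\sum_v[k_v]_r$, so that
$M_r\le K^{r-1}M$. Let $x_j$ and $y_j$ be the indicators of $j\in J$ and
$j\in J^*$, respectively. We prove the following result, which is
\cite[Theorem~1.1]{GM13}.

\begin{theorem}[Greenhill and McKay]\label{main}
Assume that $0,1\in J$ and $0\in J^*$. If $n,M\to\infty$ with $K^3=o(M)$, then
\begin{align*}
G(\kvec,J,J^*)=\frac{M!}{(M/2)!\,2^{M/2}\,k_1!\cdots k_n!}
\exp\biggl(&\bigl(y_1-\tfrac12\bigr)\frac{M_2}{M}
 +\bigl(x_2-\tfrac12\bigr)\frac{M_2^2}{2M^2}+\frac{M_2^4}{4M^5}\\
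 -\frac{M_2^2M_3}{2M^4}&+\bigl(x_3-x_2+\tfrac13\bigr)\frac{M_3^2}{2M^3}
 +O(K^3/M)\biggr).
\end{align*}
\end{theorem}

Substituting $M_r=n[k]_r$ gives the count for regular multigraphs.

\begin{corollary}\label{regular}
Let $J,J^*$ be as above and let $\kvec=(k,\ldots,k)$, where $kn$ is even and
$1\le k=o(n^{1/2})$. Then
\begin{align*}
G(\kvec,J,J^*)=\frac{(kn)!}{(kn/2)!\,2^{kn/2}\,(k!)^n}
\exp\biggl(&\frac{(2y_1-1)(k-1)}{2}+\frac{(2x_2-1)(k-1)^2}{4}\\
 &+\frac{(6x_3-6x_2-1)k^3}{12n}+O(k^2/n)\biggr).
\end{align*}
\end{corollary}

The proof in~\cite{GM13} uses a general switching theorem and fifteen kinds
of switching to dispose of high multiplicities. It then sums over the numbers
of loops, double edges and triple edges, using further switching estimates
and the enumeration of simple graphs from~\cite{MW91}. In the proof given
here, $J$ and $J^*$ enter only through the coefficients of two power series,
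and all high multiplicities are covered by a geometric sum. The only results
we assume are Cauchy's coefficient estimate, the maximum modulus principle
and Stirling's formula.

Earlier work and the sources of our method are discussed in
Section~\ref{ss:history}. In Section~\ref{s:integral} we express
$G(\kvec,J,J^*)$ as the integral of a polynomial and find a recurrence for
that polynomial. The polynomial is estimated in Section~\ref{s:polynomial},
and the integral in Section~\ref{s:laplace}.

\subsection{History}\label{ss:history}

Read~\cite{Read} treated the cubic case, and Bender and Canfield~\cite{BC78}
treated bounded degrees. For simple graphs, McKay~\cite{McKay85} reached
$K=o(M^{1/4})$, and McKay and Wormald~\cite{MW91} reached $K=o(M^{1/3})$,
both by switchings. The latter result is the case $J=\{0,1\}$, $J^*=\{0\}$ of
Theorem~\ref{main}. Loops were added in~\cite{Loopy}, and Gao and
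Wormald~\cite{GW16} extended the switching approach to heavy-tailed degree
sequences. Lu and Sz\'ekely~\cite{LS} counted sparse simple graphs by means
of the Lov\'asz Local Lemma, but their method does not give the terms of
order $K^4/M$ in the exponent. Liebenau and Wormald~\cite{LW24} counted simple
graphs over a much wider range of degrees by analysing recursions for the
ratios between counts for nearby degree sequences. Our use of ratios is in
the same spirit, although we apply it to an auxiliary polynomial.

The plan of our proof goes back to Godsil~\cite{Godsil}, who counted the
perfect matchings in the complement of a graph by a Gaussian integral of its
matching polynomial. Godsil and McKay~\cite{GodsilMcKay} counted Latin
rectangles by estimating an analogous integral of a rook polynomial in a
region free of zeros. For graphs with given degrees, Kawamoto~\cite{Kawamoto}
applied Gaussian transforms to a truncated generating function and recovered
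the Bender--Canfield formula without error bounds. Exact $k$-dimensional
integrals for $k$-regular graphs were analysed for fixed $k$ by Evnin and
Horinouchi~\cite{EH} and by de Panafieu~\cite{dP}, the latter starting from a
formula of Caizergues and de Panafieu~\cite{CdP}. We transform only the
quadratic term of the exponent and truncate nothing, so our integral is exact
and has dimension one for every degree sequence.

The induction which shows that our polynomial has no small zeros is a
standard argument from the theory of polymer gases. It is Dobrushin's
induction~\cite{Dobrushin} applied to the subset polymers of Gruber and
Kunz~\cite{GK}, as in Bissacot, Fern\'andez and
Procacci~\cite[Section~3]{BFP}. The contribution of this paper is to combine
these ideas into a proof of Theorem~\ref{main}.

\section{An integral and a recurrence}\label{s:integral}

Define real numbers $a_r$ and $b_r$ by
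\[
\log\sum_{j\in J^*}z^j=\frac z2+\sum_{r\ge1}a_rz^r,\qquad
\log\sum_{j\in J}z^j=z+\sum_{r\ge2}b_rz^r .
\]
The first few are
\begin{equation}\label{coeffs}
a_1=y_1-\tfrac12,\qquad b_2=x_2-\tfrac12,\qquad b_3=x_3-x_2+\tfrac13 .
\end{equation}
For $\abs z\le\frac13$, the sums over $J^*$ and $J$ lie within $\frac12$
of~$1$, so their logarithms are analytic and have modulus less than~$1$.
Cauchy's estimate, together with $\abs{a_1}=\frac12$, shows that for all~$r$,
\begin{equation}\label{cauchy}
\abs{a_r}\le3^r,\qquad \abs{b_r}\le 3^r .
\end{equation}

For a vector $\dvec$ of $n$ nonnegative integers, write
$\abs\dvec=\sum_v d_v$, $\dvec!=\prod_v d_v!$ and
$\zvec^\dvec=\prod_v z_v^{d_v}$. Inequalities between vectors are
componentwise, and $\evec_v$ is the $v$th unit vector. Put
$S=z_1+\cdots+z_n$ and
\[
L(\zvec,t)=\sum_{r\ge1}a_rt^r\sum_v z_v^{2r}
 +\sum_{r\ge2}b_rt^r\sum_{u<v}z_u^rz_v^r .
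\]
Since $S^2/2=\sum_v z_v^2/2+\sum_{u<v}z_uz_v$, we have
\begin{equation}\label{gf}
G(\kvec,J,J^*)
=[\zvec^\kvec]\,\prod_v\Bigl(\,\sum_{j\in J^*}z_v^{2j}\Bigr)
 \prod_{u<v}\Bigl(\,\sum_{j\in J}z_u^jz_v^j\Bigr)
=[\zvec^\kvec]\,e^{S^2/2+L(\zvec,1)}
\end{equation}
as an identity of formal power series. Now define
\[
P_\dvec=P_\dvec(t)=\dvec!\,[\zvec^\dvec]\,e^{S+L(\zvec,t)},
\]
with $P_\dvec=0$ if $\dvec$ has a negative entry. We can write
$e^{L(\zvec,t)}=\sum_\mvec c_\mvec\,t^{\abs\mvec/2}\zvec^\mvec$, where the
$c_\mvec$ are real and $\mvec$ runs over vectors with $\abs\mvec$ even.
Therefore
\begin{equation}\label{explicit}
P_\dvec(t)=\sum_{\mvec\le\dvec}c_\mvec\,\frac{\dvec!}{(\dvec-\mvec)!}\,
 t^{\abs\mvec/2}.
\end{equation}
This is a real polynomial of degree at most $\abs\dvec/2$, with
$P_\dvec(0)=1$. It follows that
\[
Q(x)=x^MP_\kvec(x^{-2})
\]
is an even polynomial in~$x$.

\begin{lemma}\label{integral}
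We have
\[
\kvec!\;G(\kvec,J,J^*)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty
 Q(x)\,e^{-x^2/2}\,dx .
\]
\end{lemma}

\begin{proof}
Let $X$ be a standard normal random variable. If $\abs\dvec=2j$, then
\[
\dvec!\,[\zvec^\dvec]\,e^{S^2/2}=\frac{(2j)!}{2^j\,j!}=\mathbb{E}\,X^{2j}.
\]
Hence, by~\eqref{gf} and~\eqref{explicit},
\[
\kvec!\;G(\kvec,J,J^*)=\sum_{\mvec\le\kvec}c_\mvec\,
 \frac{\kvec!}{(\kvec-\mvec)!}\,\mathbb{E}\,X^{M-\abs\mvec}
 =\mathbb{E}\,Q(X).\qedhere
\]
\end{proof}

The next lemma contains everything else that we need to know
about~$P_\dvec$.

\begin{lemma}\label{recurrence}
Let $\dvec\ge\zero$. If $d_v\ge1$, then
\begin{equation}\label{rec}
P_\dvec-P_{\dvec-\evec_v}=\sum_{r\ge1}A_r+\sum_{r\ge2}B_r,
\end{equation}
where
\[
A_r=2ra_rt^r\,[d_v-1]_{2r-1}\,P_{\dvec-2r\evec_v},\qquad
B_r=rb_rt^r\,[d_v-1]_{r-1}\sum_{u\ne v}[d_u]_r\,P_{\dvec-r\evec_u-r\evec_v}.
\]
Moreover,
\begin{equation}\label{euler}
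2t\,P_\dvec'(t)=\sum_v d_v\,(P_\dvec-P_{\dvec-\evec_v}).
\end{equation}
\end{lemma}

\begin{proof}
The series $F=e^{S+L}$ satisfies
\[
z_v\frac{\partial F}{\partial z_v}-z_vF
=z_v\frac{\partial L}{\partial z_v}\,F
=\Bigl(\,\sum_{r\ge1}2ra_rt^rz_v^{2r}
 +\sum_{r\ge2}rb_rt^r\sum_{u\ne v}z_u^rz_v^r\Bigr)F .
\]
Applying $\dvec!\,[\zvec^\dvec]$ and dividing by $d_v$ gives~\eqref{rec}.
For~\eqref{euler}, sum the first equality over~$v$, use
$\sum_v z_v\,\partial L/\partial z_v=2t\,\partial L/\partial t$, and apply
$\dvec!\,[\zvec^\dvec]$.
\end{proof}

\section{Estimating the polynomial}\label{s:polynomial}

From now on, $M$ is sufficiently large and $K^3\le M$. All implied constants
are absolute. Put $\eps=K^2/M$, and note that
\begin{equation}\label{eps}
\eps\le M^{-1/3},\qquad \eps^2\le K/M,\qquad \eps^3\le\eps K/M=K^3/M^2 .
\end{equation}
Throughout this section, $t$ is a complex number with $\abs t\le4/M$.

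First we show that only the terms $A_1$, $B_2$ and $B_3$ of the recurrence
are significant.

\begin{lemma}\label{ratios}
Let $\zero\le\dvec\le\kvec$. Then $P_\dvec\ne0$. If $d_v\ge1$, the quantity
$\rho_v(\dvec)=1-P_{\dvec-\evec_v}/P_\dvec$ is $O(\eps)$ and satisfies
\begin{equation}\label{rho}
\begin{split}
\rho_v(\dvec)=2a_1t\,(d_v-1)
 &+2b_2t^2\,(d_v-1)\sum_{u\ne v}[d_u]_2\,
   \frac{P_{\dvec-2\evec_u-2\evec_v}}{P_\dvec}\\
 &+3b_3t^3\,[d_v-1]_2\sum_{u\ne v}[d_u]_3+O(K^3/M^2).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We prove by induction on $\abs\dvec$ that $P_\dvec\ne0$ and that
$\abs{P_{\dvec-\evec_v}}\le2\abs{P_\dvec}$ whenever $d_v\ge1$. The induction
starts with $P_\zero=1$. Suppose that $d_v\ge1$. Each index appearing in a
nonzero term of $A_r$ or $B_r$ is obtained from $\dvec-\evec_v$ by subtracting
$2r-1$ unit vectors. By the inductive hypothesis, the corresponding polynomial
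has modulus at most $2^{2r-1}\abs{P_{\dvec-\evec_v}}$. Using~\eqref{cauchy},
$\sum_u[d_u]_r\le K^{r-1}M$ and $r\,48^r\le100^r$, we obtain
\begin{equation}\label{AB}
\begin{split}
\abs{A_r}&\le 2r\,(12/M)^r\,K^{2r-1}\,2^{2r-1}\abs{P_{\dvec-\evec_v}}
 \le100^r\eps^rK^{-1}\abs{P_{\dvec-\evec_v}},\\
\abs{B_r}&\le r\,(12/M)^r\,K^{2r-2}M\,2^{2r-1}\abs{P_{\dvec-\evec_v}}
 \le100^r\eps^{r-1}\abs{P_{\dvec-\evec_v}}.
\end{split}
\end{equation}
Summing these geometric series in~\eqref{rec} gives
$P_\dvec=(1+O(\eps))P_{\dvec-\evec_v}$. For large $M$ the error term has
modulus at most~$\frac12$. This completes the induction and shows that
$\rho_v(\dvec)=O(\eps)$.

By removing one unit vector at a time, we deduce that
\begin{equation}\label{crude}
P_{\dvec-\mvec}/P_\dvec=1+O(\eps)\qquad
(\zero\le\mvec\le\dvec,\ \abs\mvec\le6).
\end{equation}
Now divide~\eqref{rec} by $P_\dvec$. By~\eqref{AB}, the terms $A_r$ with
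$r\ge2$ and $B_r$ with $r\ge4$ contribute $O(\eps^2/K+\eps^3)$. In $A_1$ and
$B_3$ we replace the ratios by~$1$ using~\eqref{crude}, with errors
$O(\eps K/M)$ and $O(\eps^3)$, respectively. All these errors are
$O(K^3/M^2)$ by~\eqref{eps}, which proves~\eqref{rho}.
\end{proof}

Next we substitute~\eqref{rho} into itself once and integrate~\eqref{euler}.

\begin{lemma}\label{poly}
Uniformly for $\abs t\le4/M$, we have
$P_\kvec(t)=\exp\bigl(\phi(t)+O(K^3/M)\bigr)$, where
\[
\phi(t)=a_1M_2\,t+\tfrac12b_2M_2^2\,t^2+\tfrac12b_3M_3^2\,t^3
 -2b_2^2M_2^2M_3\,t^4 .
\]
The error term is real when $t$ is real.
\end{lemma}

\begin{proof}
Suppose that $\zero\le\dvec\le\kvec$, $\abs{\kvec-\dvec}\le3$ and $d_v\ge1$.
Everything on the right side of~\eqref{rho} except the $b_2$ term is
$O(K/M)$. Replacing the ratios in that term by~$1$ costs $O(\eps^2)=O(K/M)$,
by~\eqref{crude}. Also
\[
(d_v-1)\sum_{u\ne v}[d_u]_2=\bigl(k_v+O(1)\bigr)\bigl(M_2+O(K^2)\bigr)
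 =k_vM_2+O(KM).
\]
Hence $\rho_v(\dvec)=2b_2k_vM_2t^2+O(K/M)$. If $u\ne v$ and $k_u,k_v\ge2$,
then $P_{\kvec-2\evec_u-2\evec_v}/P_\kvec$ is a product of two factors
$1-\rho_u(\dvec)$ and two factors $1-\rho_v(\dvec)$, each with
$\abs{\kvec-\dvec}\le3$. Using $\eps^2\le K/M$ again, we find that
\begin{equation}\label{double}
P_{\kvec-2\evec_u-2\evec_v}/P_\kvec=1-4b_2(k_u+k_v)M_2t^2+O(K/M).
\end{equation}

By~\eqref{euler}, $tP_\kvec'/P_\kvec$ is the sum of
$\frac12k_v\rho_v(\kvec)$ over all $v$ with $k_v\ge1$.
Inserting~\eqref{rho} and then~\eqref{double} gives
\begin{align*}
\frac{tP_\kvec'(t)}{P_\kvec(t)}=a_1M_2t
 &+b_2t^2\sum_{u\ne v}[k_u]_2[k_v]_2\bigl(1-4b_2(k_u+k_v)M_2t^2\bigr)\\
 &+\tfrac32b_3t^3\sum_{u\ne v}[k_u]_3[k_v]_3+O(K^3/M),
\end{align*}
where the sums are over ordered pairs $(u,v)$. Including the terms with $u=v$
changes the right side by $O(K^2M_2/M^2+K^3M_3/M^3)=O(K^3/M)$. Since
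$\sum_vk_v[k_v]_2=M_3+2M_2$ and $M_2^3t^4=O(K^3/M)$, it follows that
\begin{align*}
\frac{tP_\kvec'(t)}{P_\kvec(t)}
&=a_1M_2t+b_2M_2^2t^2+\tfrac32b_3M_3^2t^3-8b_2^2M_2^2M_3t^4+O(K^3/M)\\
&=t\phi'(t)+O(K^3/M).
\end{align*}

Thus $D=P_\kvec'/P_\kvec-\phi'$ is $O(K^3)$ on the circle $\abs t=4/M$.
By Lemma~\ref{ratios}, $D$ is analytic on the closed disc, so the maximum
modulus principle gives the same bound inside. Finally,
$P_\kvec(t)=\exp\bigl(\phi(t)+\int_0^tD\bigr)$ because $P_\kvec(0)=1$ and
$\phi(0)=0$, and $D$ is real on the real axis.
\end{proof}

\section{From the polynomial to multigraphs}\label{s:laplace}

It remains to evaluate the integral in Lemma~\ref{integral}. We will bound
its main part above and below by gamma integrals. For $s>0$, let
$\psi(s)=s-1-\log s\ge0$.

\begin{lemma}\label{gamma}
If $\lambda=O(K^2)$ and $N=M/2+O(K^2)$ are real, then
\[
\int_{1/4}^\infty e^{\lambda(s-1)-N\psi(s)}\,\frac{ds}{\sqrt s}
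=\sqrt{\frac{4\pi}M}\,\exp\biggl(\frac{\lambda^2}M+O(K^3/M)\biggr).
\]
\end{lemma}

\begin{proof}
By Stirling's formula, the integral over $(0,\infty)$ equals
\begin{align*}
\frac{e^{N-\lambda}\,\Gamma(N+\frac12)}{(N-\lambda)^{N+1/2}}
&=\sqrt{\frac{2\pi}N}\;e^{-\lambda+O(1/N)}
 \Bigl(1-\frac\lambda N\Bigr)^{-N-1/2}\\
&=\sqrt{\frac{2\pi}N}\,
 \exp\biggl(\frac{\lambda^2}{2N}+O\Bigl(\frac{K^2}M+\frac{K^6}{M^2}\Bigr)\biggr).
\end{align*}
This has the stated form, since $N=\frac12M(1+O(K^2/M))$ and
$K^6/M^2\le K^3/M$. On $(0,\frac14]$ we have $\psi(s)>\frac12$, so this
interval contributes at most $e^{\abs\lambda-N/2}$. That is exponentially
small in~$M$ and is absorbed by the error term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use Lemma~\ref{integral} to write $\kvec!\,G(\kvec,J,J^*)=I_0+I_1$, where
$I_0$ comes from $\abs x<\frac12\sqrt M$ and $I_1$ from
$\abs x\ge\frac12\sqrt M$. Define
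\[
h(s)=\phi\Bigl(\frac1{Ms}\Bigr)=\sum_{j=1}^4h_js^{-j}.
\]
Here $h_2=b_2M_2^2/(2M^2)=O(K^2)$, while $h_1$, $h_3$ and $h_4$ are $O(K)$
because $K^4/M\le K$.

In $I_1$, substitute $x^2=Ms$. Then
$x^Me^{-x^2/2}=(M/e)^{M/2}e^{-M\psi(s)/2}$, so Lemma~\ref{poly} gives
\begin{equation}\label{outer}
I_1=e^{O(K^3/M)}\sqrt{\frac M{2\pi}}\,\Bigl(\frac Me\Bigr)^{M/2}
 \int_{1/4}^\infty e^{h(s)-M\psi(s)/2}\,\frac{ds}{\sqrt s}.
\end{equation}
For $1\le j\le4$, the function $\bigl(s^{-j}-1+j(s-1)\bigr)/\psi(s)$ is
bounded on $[\frac14,\infty)$, since it extends continuously to $s=1$ and
tends to $j$ at infinity. Hence there is a constant $C$ such that
\[
\abs{h(s)-h(1)-\lambda(s-1)}\le CK^2\psi(s)\qquad(s\ge\tfrac14),
\]
where $\lambda=h'(1)=-2h_2+O(K)$. The integral in~\eqref{outer} therefore
lies between $e^{h(1)}$ times the two integrals of Lemma~\ref{gamma} with
$N=M/2\pm CK^2$. As $\lambda^2=b_2^2M_2^4/M^4+O(K^3)$, we conclude that
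\begin{equation}\label{I1}
I_1=\sqrt2\,\Bigl(\frac Me\Bigr)^{M/2}
 \exp\biggl(\phi\Bigl(\frac1M\Bigr)+\frac{b_2^2M_2^4}{M^5}+O(K^3/M)\biggr).
\end{equation}

For $I_0$, note that $\phi(t)=O(K^2)$ when $\abs t=4/M$. By
Lemma~\ref{poly}, $\abs{Q(x)}\le(M/4)^{M/2}e^{O(K^2)}$ on the complex circle
$\abs x=\frac12\sqrt M$. Since $Q$ is a polynomial, the same bound holds
inside the circle, and so it holds for $\abs{I_0}$. Consequently
\[
\abs{I_0}/I_1\le(e/4)^{M/2}e^{O(K^2)}=O(1/M).
\]

Finally, Stirling's formula gives
\[
\sqrt2\,\Bigl(\frac Me\Bigr)^{M/2}
=\frac{M!}{(M/2)!\,2^{M/2}}\,\bigl(1+O(1/M)\bigr).
\]
The theorem now follows from~\eqref{I1} on substituting the
values~\eqref{coeffs} into $\phi(1/M)$ and noting that $b_2^2=\frac14$ for
both values of~$x_2$.
\end{proof}

\end{document}
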